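\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}
\begin{document}
\title{\textbf{Can One Hear a Wormhole? An Exact Correspondence between Quasinormal Modes, Grey Body Factors and the Shadow}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The known relations between the quasinormal modes (QNMs), the grey body factors and the shadow radius of a traversable wormhole are expansions in the inverse multipole number $l$ about a single potential peak. This essay replaces them by exact statements. For a static, spherically symmetric, analytic and asymptotically flat wormhole, the grey body factor is shown to be a limit of explicit finite products over QNM frequencies. This holds for every multipole, at every frequency and for any number of photon spheres. The branch cut contributes no separate term once the modes in an arbitrarily thin wedge behind it are included. If only the ordinary QNMs are used, $O(l)$ of them give the grey body factor with a relative error exponentially small in $l$. For a mirror symmetric wormhole, the spectrum of one electromagnetic multipole fixes the shadow radius exactly, and the spectra of two scalar multipoles fix the metric. For a black hole the product formula acquires the factor $1-e^{-\Omega/T_H}$.
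\end{abstract}

Keywords : Traversable Wormholes ; Quasinormal modes ; Grey Body factor ; Shadow ; Inverse problem.

\newpage
A wormhole (WH) joins two asymptotic regions of space-time through a throat. Bridges of this kind go back to Flamm \cite{Flamm} and to Einstein and Rosen \cite{ER}. Ellis and Bronnikov found examples without a horizon \cite{Ellis}, and Morris and Thorne reduced traversability to a short list of conditions on the metric \cite{MT}. Three quantities are commonly proposed as observational tests: the radius of the shadow, the quasinormal modes (QNMs) which govern the ringdown, and the grey body factors which give the probability that a wave crosses the potential barrier. Since a WH can imitate a black hole (BH) closely \cite{DS}, it matters how much independent information the three carry. S.~Chakraborty and M.~Chakraborty \cite{CC} related them to one another for large multipole number and for a barrier peaked at the throat. The present essay removes both restrictions and obtains the relation between QNMs and grey body factors as an identity.

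In each of its two ends, a static spherically symmetric WH has the line element
\begin{equation*}
ds^2=-e^{2\Phi(r)}dt^2+\frac{dr^2}{1-b(r)/r}+r^2d\Omega_2^2, \tag{1}
\end{equation*}
with red-shift function $\Phi$ and shape function $b$. The tortoise coordinate $x$, with $dx=\pm e^{-\Phi}(1-b/r)^{-1/2}dr$, covers both ends at once:
\begin{equation*}
ds^2=e^{2\Phi}(-dt^2+dx^2)+r^2d\Omega_2^2,\qquad -\infty<x<\infty. \tag{2}
\end{equation*}
A prime will denote $d/dx$, and an arbitrary unit of length is fixed throughout. We impose two conditions.
\begin{enumerate}
\item Regularity: $r>0$ and $\Phi$ are real analytic functions of $x$ on the whole line.
\item Asymptotic flatness in a sector: for some $\beta\in(\pi/2,\pi)$, the functions $\Phi(r)$ and $b(r)/r$ of each end continue holomorphically to large $|r|$ with $|\arg r|<\beta$. There they tend uniformly to a constant and to zero, respectively. At the observer's end, $x\to+\infty$, the constant is zero.
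\end{enumerate}
The second condition holds whenever the two functions are convergent series in $1/r$, or in a fractional power of $1/r$. The Ellis--Bronnikov WH, the Morris--Thorne WH with $\Phi=0$, $b=\sqrt{r_0r}$, and the Damour--Solodukhin WH satisfy both conditions. Thin shells do not.

We call the WH mirror symmetric if $r$ and $\Phi$ are even in $x$, with a throat (a minimum $r_0$ of $r$) at $x=0$. The Einstein equations, with $G=1$, then give
\begin{equation*}
\frac{r''(0)}{r_0}=-4\pi e^{2\Phi(r_0)}(\rho+p_r)\big|_{r_0}\ \ge 0, \tag{3}
\end{equation*}
so that $r''(0)$ measures the violation of the Null Energy Condition (NEC) at the throat. Mirror symmetry will be assumed only where it is stated.

A photon with impact parameter $\mu$ obeys $(dx/dt)^2=1-\mu^2U$, where $U=e^{2\Phi}/r^2$. It passes through the WH precisely when $\mu^2U<1$ everywhere. The shadow radius is therefore
\begin{equation*}
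r_{sh}=\big(\max_x U\big)^{-1/2}. \tag{4}
\end{equation*}
The critical points of $U$ are the photon spheres. We make no assumption on their number, position or degeneracy.

A test field with time dependence $e^{-i\omega t}$ and multipole number $l$ satisfies
\begin{equation*}
\Psi''+(\omega^2-V)\Psi=0,\qquad V=l(l+1)U+W. \tag{5}
\end{equation*}
Here $W=r''/r$ for the massless scalar field, and $W=0$, $l\ge1$ for the electromagnetic field. We write $L=l+\frac12$. The letters $C$ and $c$ denote positive constants which may change from line to line and are independent of $l$ unless we say otherwise.

Fix $\alpha\in(\pi/2,\beta)$. By the second condition, $x$ is asymptotically proportional to $r$ in the complex sector of each end. Rouch\'e's theorem then gives a holomorphic inverse $r(x)$ in a slightly smaller sector, and Cauchy's estimate gives $r''=O(1/|x|)$. Together with the first condition, this shows that
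\begin{equation*}
U,\ W\ \text{are holomorphic and}\quad |U|+|W|\le\frac{C}{1+|x|^2} \tag{6}
\end{equation*}
in a strip about the real axis and, for some large $X$, in each of the sectors $\pm x=X+se^{i\theta}$, $s\ge0$, $|\theta|\le\alpha$. The two sectors are continued separately, each from its own end.

For $\operatorname{Im}\omega\ge0$, $\omega\neq0$, let $f_\pm$ be the solutions of (5) which behave as $e^{\pm i\omega x}$ when $x\to\pm\infty$, and put
\begin{equation*}
a(\omega)=\frac{f_-f_+'-f_-'f_+}{2i\omega}. \tag{7}
\end{equation*}
At a real frequency $\Omega>0$, the scattering solution behaves as $e^{-i\Omega x}+Re^{i\Omega x}$ at $+\infty$ and as $Te^{-i\Omega x}$ at $-\infty$. One has $T=1/a$, and the grey body factor is $\Gamma_l(\Omega)=|T|^2=1-|R|^2$. In particular $a$ has no real zeros. It has none with $\operatorname{Im}\omega>0$ either, because $-\partial_x^2+V$ is non-negative. For the scalar field this follows from $-\partial_x^2+r''/r=-(\partial_x+r'/r)(\partial_x-r'/r)$.

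We shall see that $a$ continues from the positive real axis to the sector $|\arg\omega|<\alpha$. Its zeros there, counted with multiplicity, are the QNMs $\omega_n$. The tail of $V$ generally makes $\omega=0$ a branch point, and the cut is customarily placed along the negative imaginary axis \cite{Ching}. The modes with $-\pi/2<\arg\omega_n<0$ will be called \emph{ordinary}. Those with $\arg\omega_n\le-\pi/2$ lie on the cut or just behind it. Modes behind the cut are known for the Schwarzschild BH \cite{Leung}.

For a single non-degenerate peak, the first order WKB approximation gives, as $l\to\infty$,
\begin{equation*}
\operatorname{Re}\omega_0\simeq\frac{L}{r_{sh}},\qquad
\Gamma_l(\Omega)\simeq\left[1+\exp\left(2\pi\,\frac{\Omega^2-(\operatorname{Re}\omega_0)^2}{4\operatorname{Re}\omega_0\operatorname{Im}\omega_0}\right)\right]^{-1}. \tag{8}
\end{equation*}
The first relation is the correspondence with null geodesics \cite{Cardoso}, applied to WH shadows in \cite{Jusufi}. The second is due to Konoplya and Zhidenko \cite{KZ}. These are the relations combined in \cite{CC}, where the inverse power needed for $\Gamma_l\le1$ is missing from equations (27) and (32). By including the first overtone, Konoplya and Zhidenko reduced the formal error to $O(l^{-3})$, and Bolokhov and Skvortsova carried this over to WHs \cite{BS}. The subject is reviewed in \cite{Review}. Recent developments include a high order expansion about the light ring \cite{Ghosh} and a reading of (8) as a Fermi--Dirac distribution \cite{GKR}. All these are approximations about one peak, and they are not expected to hold when the barrier splits in two \cite{Skv}, as it does for WHs that mimic BHs.

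Exact products over resonances are known when the relevant function is meromorphic in the whole frequency plane, so that Hadamard's theorem applies. This is so for compactly supported potentials \cite{Zworski,Korotyaev}, for BHs in anti-de Sitter space \cite{Dodelson}, and for BHs enclosed in a cavity \cite{GMV}. In an open, asymptotically flat space-time the branch point blocks that argument. Local resonance expansions exist for long range potentials, but they contain an undetermined holomorphic background \cite{BP}. Our method removes the background. We centre a Weierstrass product at a frequency $\Lambda$ above the barrier, where the WH is known to be transparent up to exponentially small terms. The object to be factorized is
\begin{equation*}
F(\omega)=a(\omega)\,\overline{a(\bar\omega)}. \tag{9}
\end{equation*}
It equals $1/\Gamma_l$ on the positive real axis, and its zeros are the $\omega_n$ and their complex conjugates. Three lemmas are needed. The first bounds the growth of $F$.

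\medskip\noindent\textbf{Lemma 1.} \emph{The functions $a$ and $F$ are holomorphic for $\omega\ne0$, $|\arg\omega|<\alpha$, and there}
\begin{equation*}
|F(\omega)|\le\exp\big[C(|\omega|+L^2/|\omega|)\big]. \tag{10}
\end{equation*}

\noindent\emph{Proof.} Write $f_+=e^{i\omega x}u$. On a ray $x=X+se^{i\theta}$ with $\operatorname{Im}(\omega e^{i\theta})\ge0$, define $u$ by the Volterra equation
\begin{equation*}
\begin{aligned}
u(x)&=1+\int_x^{\infty e^{i\theta}}\frac{e^{2i\omega(y-x)}-1}{2i\omega}\,V(y)u(y)\,dy,\\
u'(x)&=-\int_x^{\infty e^{i\theta}}e^{2i\omega(y-x)}V(y)u(y)\,dy .
\end{aligned}\tag{11}
\end{equation*}
The first kernel is at most $1/|\omega|$ in modulus, and $\int|V||dy|\le CL^2$ by (6). Iteration therefore converges and gives $|u|\le e^{CL^2/|\omega|}$ and $|u'|\le CL^2e^{CL^2/|\omega|}$.

The choice $\theta=0$ gives a holomorphic function of $\omega$ for $0<\arg\omega<\pi$, and the choice $\theta=\alpha$ gives one for $-\alpha<\arg\omega<\pi-\alpha$. On the overlap, the ray in each iterated integral can be rotated through $0\le\theta\le\alpha$ by Cauchy's theorem, since the integrand is $O(|y|^{-2})$. The two choices thus give the same $u(X)$ and $u'(X)$, and this is the required continuation.

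Put $k=|\omega|+L^2/|\omega|$, so that $k\ge2L\ge1$. We have shown that $|f_+|+|f_+'|/k\le e^{Ck}$ at $x=X$. On the real interval $[-X,X]$ one has $|\omega^2-V|\le Ck^2$. Gronwall's inequality for the vector $(f_+,f_+'/k)$ extends the bound to this interval. The same argument applies to $f_-$. Since $1/|\omega|\le4k$, equation (7) gives $|a|\le e^{Ck}$, and (10) follows. \hfill$\square$

\medskip
The second lemma expresses transparency above the frequency $L/r_{sh}$ set by the shadow. Its first half is the classical estimate of above-barrier reflection \cite{PK}, which we need uniformly in $l$.

\medskip\noindent\textbf{Lemma 2.} \emph{For every $\eta>0$ there are $\Lambda_0>0$, $c>0$ and $\delta_1\in(0,\frac12)$, independent of $l$, such that}
\begin{equation*}
|F(\omega)-1|\le e^{-c\Lambda}\quad\text{if}\quad|\omega-\Lambda|\le\delta_1\Lambda,\quad \Lambda\ge\max\{\Lambda_0,(1+\eta)L/r_{sh}\}. \tag{12}
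\end{equation*}

\noindent\emph{Proof.} First let $\Omega$ be real and large, with $\Omega\ge(1+\eta/2)L/r_{sh}$. By (4), $1-V/\Omega^2$ has a positive lower bound on the real line, independent of $l$ and $\Omega$. By (6) and Cauchy's estimate, there is then a fixed strip $|\operatorname{Im}x|\le d$ in which $p=(1-V/\Omega^2)^{1/2}$ is holomorphic and
\[
\operatorname{Re}p\ge p_0>0,\qquad |p-1|+|p'|\le\frac{C}{1+|x|^2}.
\]
Put $\xi=\int_0^xp\,dx$ and $g=p'/(2p)$, and define $A$ and $B$ by
\[
\Psi=p^{-1/2}(Ae^{i\Omega\xi}+Be^{-i\Omega\xi}),\qquad \Psi'=i\Omega p^{1/2}(Ae^{i\Omega\xi}-Be^{-i\Omega\xi}).
\]
Equation (5) becomes
\begin{equation*}
A'=ge^{-2i\Omega\xi}B,\qquad B'=ge^{2i\Omega\xi}A. \tag{13}
\end{equation*}
For fixed $\Omega$ the exponentials are bounded in the strip, and $g=O(|x|^{-2})$. Hence $A$ and $B$ have limits as $\operatorname{Re}x\to\pm\infty$, and these limits do not depend on $\operatorname{Im}x$. Choose the solution with $(A,B)\to(1,0)$ at $-\infty$. On the real line it is a multiple of the complex conjugate of the scattering solution, so $|B(+\infty)|^2=|R/T|^2=F(\Omega)-1$.

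Along vertical lines, $\operatorname{Im}\xi$ increases from zero at the rate $\operatorname{Re}p\ge p_0$. The curve $\operatorname{Im}\xi=d_1$, with $d_1=p_0d/2$, is therefore a graph over the real axis inside the strip. Its slope is at most $|p|/p_0\le C$ in modulus. On this curve, $\tilde B=e^{2\Omega d_1}B$ satisfies $|A'|\le|g||\tilde B|$ and $|\tilde B'|\le|g||A|$. Gronwall's inequality gives $|\tilde B|\le\exp\int|g||dx|\le C$. Thus
\begin{equation*}
0\le F(\Omega)-1\le Ce^{-4d_1\Omega}. \tag{14}
\end{equation*}

Now choose $\delta_0\in(0,\frac12)$ with $(1-\delta_0)(1+\eta)\ge1+\eta/2$, and consider the disc $|\omega-\Lambda|\le\delta_0\Lambda$. For large $\Lambda$, Lemma 1 gives $|F-1|\le e^{C\Lambda}$ on the disc, and (14) gives $|F-1|\le e^{-2c\Lambda}$ on its real diameter. The two-constants theorem \cite{Ransford}, applied in each half-disc, yields
\[
\ln|F-1|\le-2c\Lambda(1-w)+C\Lambda w,
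\]
where $w$ is the harmonic measure of the semicircle. For $|\omega-\Lambda|\le\delta_1\Lambda$ one has $w\le(4/\pi)\arctan(\delta_1/\delta_0)$. A sufficiently small $\delta_1$ gives (12). \hfill$\square$

\medskip
The third lemma is pure function theory. It is a variant of the Poisson--Jensen formula for Taylor coefficients, as used in \cite{RT}. The idea of suppressing unknown boundary values by a high power is Carleman's \cite{Aizenberg}. Let
\[
E_N(z)=(1-z)\exp\Big(z+\frac{z^2}{2}+\dots+\frac{z^N}{N}\Big)
\]
be the Weierstrass primary factor.

\medskip\noindent\textbf{Lemma 3.} \emph{Let $0<q<q_1\le1$, $0<\delta\le q_1$, $0<\tau<1$ and $M\ge1$. Suppose that $G$ is holomorphic near the disc $|\zeta|\le q_1$, that $|G|\le e^M$ on this disc, and that $|G-1|\le\varepsilon\le\frac12$ for $|\zeta|\le\delta$. Let $\zeta_1,\dots,\zeta_J$ be the zeros of $G$ in $|\zeta|<q$. Then $J\le2M/\ln(q_1/q)$. For every integer $N\ge0$, the function $H=G/\prod_jE_N(\zeta/\zeta_j)$ has a logarithm satisfying}
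\begin{equation*}
|\ln H(\zeta)|\le2\varepsilon(N+1)\delta^{-N}+(4M+J)\frac{\tau^{N+1}}{1-\tau},\qquad|\zeta|\le\tau q. \tag{15}
\end{equation*}

\noindent\emph{Proof.} Since $|G(0)|\ge\frac12$, Jensen's formula gives $J\ln(q_1/q)\le M+\ln2\le2M$. The function $H$ is holomorphic and has no zeros in $|\zeta|<q$. Write $\ln H=\sum_kh_k\zeta^k$, with $h_0$ the principal value of $\ln G(0)$.

Near $z=0$ one has $\ln E_N(z)=-\sum_{k>N}z^k/k$. For $k\le N$, the $h_k$ are therefore the Taylor coefficients of $\ln G$. As $|\ln G|\le2\varepsilon$ for $|\zeta|\le\delta$, we obtain $|h_k|\le2\varepsilon\delta^{-k}$.

For $k>N$, write $G=\mathcal Be^{\varphi}$ in $|\zeta|<q$, where
\[
\mathcal B=\prod_j\frac{q(\zeta-\zeta_j)}{q^2-\bar\zeta_j\zeta}.
\]
Since $|\mathcal B|=1$ on $|\zeta|=q$, the maximum principle gives $\operatorname{Re}\varphi\le M$. Since $|\mathcal B(0)|\le1$, we have $\operatorname{Re}\varphi(0)\ge-\ln2$. Carath\'eodory's inequality then bounds the Taylor coefficients of $\varphi$:
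\[
|\varphi_k|\le2(M-\operatorname{Re}\varphi(0))q^{-k}\le4Mq^{-k}.
\]
The difference between $\ln H$ and $\varphi-\sum_j\ln(1-\bar\zeta_j\zeta/q^2)$ is a polynomial of degree at most $N$. Hence $|h_k|\le(4M+J)q^{-k}$ for $k>N$. Summing over the two ranges of $k$ gives (15). \hfill$\square$

\medskip
We can now build the grey body factor from the QNMs. For an exponent $\gamma\le1$, a centre $\Lambda>0$, a radius $q<1$ and an integer $N$, define
\begin{equation*}
\zeta(\omega)=1-\Big(\frac{\omega}{\Lambda}\Big)^{\gamma},\qquad
P(\Omega)=\prod_{|\zeta(\omega_n)|<q}\left|E_N\!\left(\frac{\Lambda^\gamma-\Omega^\gamma}{\Lambda^\gamma-\omega_n^\gamma}\right)\right|^2. \tag{16}
\end{equation*}
The product is finite and involves only modes with $|\arg\omega_n|<\pi/(2\gamma)$. It needs no input from the geometry other than the QNM frequencies.

\medskip\noindent\textbf{Theorem 1 (exact correspondence).} \emph{Fix any multipole number $l$ and any $\gamma$ with $\pi/(2\alpha)<\gamma<1$. In (16) take $q=1-2/\Lambda$ and $N=\lfloor\Lambda/\ln\Lambda\rfloor$. Then, for every $\Omega>0$,}
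\begin{equation*}
\boxed{\ \Gamma_l(\Omega)=\lim_{\Lambda\to\infty}\ \prod_{|\zeta(\omega_n)|<q}\left|E_N\!\left(\frac{\Lambda^\gamma-\Omega^\gamma}{\Lambda^\gamma-\omega_n^\gamma}\right)\right|^{-2}.\ } \tag{17}
\end{equation*}
\emph{More precisely, for $\Omega$ in a compact subset of $(0,\infty)$ and all large $\Lambda$,}
\begin{equation*}
\big|\ln\big(\Gamma_l(\Omega)P(\Omega)\big)\big|\le C\Lambda^3\exp\left(-\frac{\Omega^\gamma\Lambda^{1-\gamma}}{2\ln\Lambda}\right), \tag{18}
\end{equation*}
\emph{where $C$ may depend on $l$, on $\gamma$ and on the compact set.}

\medskip\noindent\emph{Proof.} The map $\zeta\mapsto\omega=\Lambda(1-\zeta)^{1/\gamma}$ sends the unit disc conformally into the sector $|\arg\omega|<\pi/(2\gamma)<\alpha$. We apply Lemma 3 to $G(\zeta)=F(\omega)$ with $q_1=1-1/\Lambda$.

Since $\gamma>\frac12$, the disc $|\zeta|\le q_1$ is mapped into $1/\Lambda\le|\omega|\le4\Lambda$. Lemma 1 allows $M=C\Lambda$, and $\ln(q_1/q)\ge1/\Lambda$ gives $J\le C\Lambda^2$. Also $|\omega/\Lambda-1|\le4|\zeta|$, so Lemma 2 with $\eta=1$ allows $\delta=\delta_1/4$ and $\varepsilon=e^{-c\Lambda}$.

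Put $t=(\Omega/\Lambda)^\gamma$, so that $\zeta(\Omega)=1-t$. Because $\gamma<1$, we have $4/\Lambda\le t<1$ for large $\Lambda$. Hence $0<\zeta(\Omega)\le\tau q$ with $\tau=1-t/2$.

The zeros of $G$ are the points $\zeta(\omega_n)$ and their conjugates. At the real point $\zeta(\Omega)$, each conjugate pair contributes one factor of (16). Therefore $H=F/P=1/(\Gamma_lP)$ there.

It remains to estimate the two terms in (15). Since $N=o(\Lambda)$, the first is at most $e^{-c\Lambda/2}$ for large $\Lambda$. The second is at most $C\Lambda^2(2/t)e^{-(N+1)t/2}$. Both are bounded by the right side of (18), which tends to zero. \hfill$\square$

\medskip
The exponent $\gamma$ may be as close to $1$ as we please. Thus (17) uses the ordinary QNMs and those in an arbitrarily thin wedge at the cut, and it contains no integral along the cut. The wedge is what lets both terms in (15) vanish together. The first is small only if $N/\Lambda$ is small, whereas the second needs $N(\Omega/\Lambda)^\gamma$ to be large. For large $l$, the frequencies of interest are themselves of order $l$, and the wedge can be dropped at an exponentially small cost.

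\medskip\noindent\textbf{Theorem 2 (ordinary modes only).} \emph{Fix $\sigma>1$ and $q,\tau\in(0,1)$. There are positive constants $\nu$, $c$, $C$ with the following property. In (16) take $\gamma=1$, $\Lambda=\sigma L/r_{sh}$ and $N=\lfloor\nu L\rfloor$. For all large $l$, the product contains at most $CL$ modes, all of them ordinary, and}
\begin{equation*}
\Gamma_l(\Omega)=\big[1+O(e^{-cL})\big]\prod_{|\omega_n-\Lambda|<q\Lambda}\left|E_N\!\left(\frac{\Lambda-\Omega}{\Lambda-\omega_n}\right)\right|^{-2} \tag{19}
\end{equation*}
\emph{uniformly for $|\Omega-\Lambda|\le\tau q\Lambda$.}

\medskip\noindent\emph{Proof.} Apply Lemma 3 to $G(\zeta)=F(\Lambda(1-\zeta))$ with $q_1=(1+q)/2$. The corresponding disc lies in $\operatorname{Re}\omega>0$, and on it $(1-q_1)\Lambda\le|\omega|\le2\Lambda$. Lemma 1 allows $M=CL$, and hence $J\le CL$. Lemma 2 with $\eta=\sigma-1$ allows $\delta=\min(\delta_1,q_1)$ and $\varepsilon=e^{-c_1L}$ for some $c_1>0$. Choose $\nu$ so that $\nu\ln(1/\delta)=c_1/2$. The two terms in (15) are then at most $CLe^{-c_1L/2}$ and $CL\tau^{\nu L}$. As before, $H=1/(\Gamma_lP)$ at $\zeta(\Omega)$. \hfill$\square$

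\medskip
Any compact range of positive values of $\Omega/L$ is covered by a suitable choice of $\sigma$, $q$ and $\tau$. The error in (19) is smaller than every power of $1/l$, and it is a \emph{relative} error. The formula thus remains accurate deep in the tunnelling regime and across the narrow transmission resonances of a double barrier. It also holds for a degenerate photon sphere, where the WKB expansion behind (8) is singular.

The place of (8) in this picture is easy to identify. Consider the function $1+e^{-2\pi(\omega-\omega_R)/\lambda}$, with $\omega_R,\lambda>0$. It obeys bounds of the form (10) and (12) for large $\Lambda$, and its zeros are $\omega_R\pm i(n+\frac12)\lambda$. The proof of Theorem 1 applies to it unchanged. So if the true spectrum in (17) is replaced by the equally spaced ladder $\omega_R-i(n+\frac12)\lambda$, the limit is $[1+e^{-2\pi(\Omega-\omega_R)/\lambda}]^{-1}$. This is (8) with its exponent linearized about the threshold, which is the form studied in \cite{GKR}. All corrections to it come from the departure of the spectrum from the ladder.

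We turn to the shadow. Approximate reconstructions of a WH from its QNMs were given by Konoplya \cite{KonoplyaShape} and by V\"olkel and Kokkotas \cite{VK} using WKB methods. Exact uniqueness results are known for compactly supported even potentials \cite{Zworski}. Theorem 1 gives exact uniqueness for asymptotically flat WHs. We shall use the Borg--Marchenko theorem \cite{BM}: a bounded real potential on $[0,\infty)$ is determined by its Weyl function, that is, by the logarithmic derivative at $x=0$ of the square integrable solution as a function of $\omega^2$. Identity (20) below is the trace formula of Gesztesy and Simon \cite{GS} specialized to an even potential. We include its short derivation.

\medskip\noindent\textbf{Theorem 3 (shadow and metric).} \emph{Let the WH be mirror symmetric and let $l\ge1$.}
\begin{enumerate}
\item \emph{The equation $\cos^2\chi=\Gamma_l$ has exactly two real analytic solutions $\pm\chi_l(\Omega)$ on $\Omega>0$ with values in $(-\pi/2,\pi/2)$. With the sign chosen to make the integral positive,}
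\begin{equation*}
V(0)=\frac4\pi\int_0^\infty\Omega\,\chi_l(\Omega)\,d\Omega. \tag{20}
\end{equation*}
\item \emph{Within the class of mirror symmetric WHs, the QNMs of this multipole in any one sector $-\pi/2-\epsilon<\arg\omega<0$, $\epsilon>0$, determine $V(x)$. In particular, the electromagnetic spectrum of one multipole determines $r_{sh}$, and the scalar spectra of two multipoles determine the metric.}
\end{enumerate}

\noindent\emph{Proof.} By symmetry $f_-(x)=f_+(-x)$, so $a=f_+(0)f_+'(0)/(i\omega)$. Since $a$ has no zeros in the closed first quadrant with the origin removed, the Weyl function $m=f_+'(0)/f_+(0)$ is holomorphic and non-zero there.

At real frequency, conservation of flux gives $\operatorname{Im}m=\Omega/|f_+(0)|^2>0$. We may therefore write $m=i|m|e^{i\chi}$, with $\chi$ real analytic and $|\chi|<\pi/2$. Then
\[
\Gamma_l=\frac{\Omega^2}{|f_+(0)|^4|m|^2}=\frac{(\operatorname{Im}m)^2}{|m|^2}=\cos^2\chi .
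\]
A real analytic function on an interval is determined by its square up to one overall sign. Thus $\tan^2\chi=F-1$ fixes $\chi$ up to that sign. By (14), $\chi$ decays exponentially at large $\Omega$.

On the imaginary axis $m$ is real. Equation (11), taken along the real line from $x=0$, gives $u=1+O(1/s)$ uniformly for $\omega=is$, and so
\begin{equation*}
m(is)=-s-\frac{V(0)}{2s}+o(1/s),\qquad s\to\infty. \tag{21}
\end{equation*}
Having no zeros, $m(is)$ is negative for all $s>0$. Inside the quadrant, multiplying (5) by $\bar f_+$ and integrating gives
\[
|f_+(0)|^2\operatorname{Im}m=\operatorname{Im}(\omega^2)\int_0^\infty|f_+|^2dx>0 .
\]
Hence $\operatorname{Im}\ln(m/i\omega)$ is a bounded harmonic function of $\omega^2$ in the upper half-plane. Its boundary values are $\chi$ for $\omega^2>0$ and zero for $\omega^2<0$. Poisson's formula gives
\begin{equation*}
\ln\frac{m(\omega)}{i\omega}=\frac2\pi\int_0^\infty\frac{\Omega\,\chi(\Omega)}{\Omega^2-\omega^2}\,d\Omega , \tag{22}
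\end{equation*}
where the possible real additive constant vanishes by (21). Comparing the terms of order $s^{-2}$ at $\omega=is$ gives (20) with $\chi_l=\chi$. By (3) and $l\ge1$ we have $V(0)>0$, which fixes the sign. This proves the first part.

For the second part, take two such WHs with the same modes in the stated sector. Choose $\gamma$ so close to $1$ that Theorem 1 applies to both and $\pi/(2\gamma)<\pi/2+\epsilon$. They then have the same $\Gamma_l$. By the first part they have the same $\chi$, and by (22) the same $m$. The Borg--Marchenko theorem shows that they have the same $V$.

For the electromagnetic field, $V=l(l+1)U$ gives $U$, and (4) gives $r_{sh}$. Two scalar potentials give $U$ and $W$ separately. The equation $r''=Wr$ with $r'(0)=0$ determines $r(x)$ up to a constant factor. That factor is fixed by $r^2U=e^{2\Phi}\to1$ at infinity, and (2) is then known. \hfill$\square$

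\medskip
Suppose now that $U$ is largest at the throat, which is the situation considered in \cite{CC}. Then (20) gives the shadow radius explicitly from the electromagnetic grey body factor of any single multipole:
\begin{equation*}
\frac{l(l+1)}{r_{sh}^2}=\frac4\pi\int_0^\infty\Omega\,\chi_l^{\rm em}(\Omega)\,d\Omega,\qquad l=1,2,\dots \tag{23}
\end{equation*}
Together, (17) and (23) are an exact counterpart of the two relations (8), valid already for the dipole. Wherever the photon spheres lie, subtracting the scalar and electromagnetic forms of (20) and using (3) gives
\begin{equation*}
\int_0^\infty\Omega\,\big(\chi_l^{\rm sc}-\chi_l^{\rm em}\big)\,d\Omega=-\pi^2e^{2\Phi(r_0)}(\rho+p_r)\big|_{r_0}. \tag{24}
\end{equation*}
The NEC violation at the throat can thus be read from the two grey body factors.

Finally, we ask what changes for a BH. Let the end $x\to-\infty$ be a non-degenerate horizon with surface gravity $\kappa=2\pi T_H$, at which the metric is analytic. Near it, $U$ and $W$ are convergent power series in $y=e^{2\kappa x}$ without constant term, and we write $V=\sum_{j\ge1}v_jy^j$. The function $a$ may now have simple poles at $\omega=-ij\kappa$, $j\ge1$. At such a point we count QNMs as zeros of $(\omega+ij\kappa)a(\omega)$, and elsewhere as zeros of $a$.

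\medskip\noindent\textbf{Theorem 4 (black holes).} \emph{For such a BH, Theorem 2 holds unchanged. With the parameters of Theorem 1,}
\begin{equation*}
\Gamma_l(\Omega)=\big(1-e^{-\Omega/T_H}\big)\lim_{\Lambda\to\infty}\frac1{P(\Omega)}. \tag{25}
\end{equation*}

\noindent\emph{Proof.} At the horizon end, (6) holds in a strip and in every sector of half-angle less than $\pi/2$. Lemma 1 therefore holds in every such sector of the $\omega$ plane. This is all that Lemma 2 and Theorem 2 use.

For (25), fix $l$ and let the constants depend on it. Substituting $f_-=e^{-i\omega x}\sum_{j\ge0}c_jy^j$, with $c_0=1$, into (5) gives
\[
4\kappa j(\kappa j-i\omega)\,c_j=\sum_{k=1}^jv_kc_{j-k}.
\]
Outside the discs of radius $\kappa/4$ about the points $-ij\kappa$, this implies $\kappa^2j|c_j|\le\sum_k|v_k||c_{j-k}|$. By induction, $\sum_jc_jy^j$ is majorized term by term by $\exp\big(\sum_k|v_k|y^k/(k\kappa^2)\big)$. So, for $X$ large, $f_-$ and $f_-'$ at $x=-X$ are bounded by $e^{C(1+|\omega|)}$ outside these discs. By the recursion, their only singularities are poles at the centres, which are at most simple.

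Since $\overline{f_-(\bar\omega)}=f_-(-\omega)$, the function $F$ is a linear combination of the four products of $f_-(\omega)$ or $f_-'(\omega)$ with $f_-(-\omega)$ or $f_-'(-\omega)$. The coefficients involve only $f_+$ and $\omega$, and they obey the bounds in the proof of Lemma 1 throughout $|\arg\omega|<\alpha$. The factor $1-e^{-\omega/T_H}$ has simple zeros at the integer multiples of $i\kappa$. Multiplication by it makes each of the four products entire, and the maximum principle extends the bound $e^{C(1+|\omega|)}$ into the discs.

It follows that $(1-e^{-\omega/T_H})F(\omega)$ is holomorphic in $|\arg\omega|<\alpha$ and satisfies (10). It also satisfies (12) for large $\Lambda$, with a smaller $c$. Its zeros are the QNMs and their conjugates. The proof of Theorem 1, applied to this function, gives (25). \hfill$\square$

\medskip
The argument also covers the Regge--Wheeler potential of the Schwarzschild BH, which is positive for $l\ge2$ and has the form (5) with a different $W$ of the same analytic type.

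To conclude, the grey body factors of an analytic, asymptotically flat WH are determined exactly by its QNMs, multipole by multipole and whatever the shape of the barrier. For a mirror symmetric WH, the QNMs also determine the shadow radius, the NEC violation at the throat and the metric itself. The quantity $\Gamma_l\lim P$ equals $1$ for a WH and $1-e^{-\Omega/T_H}$ for a BH, so in principle the exact correspondence detects a horizon.

These results have limits. They concern analytic backgrounds and, for WHs, test fields. We do not know whether the ordinary modes alone determine $\Gamma_l$ exactly at fixed $l$. Formula (19) uses up to $O(l)$ modes where the formula of \cite{KZ} uses two, and its constants have not been evaluated. Individual factors in the products can be very large or very small, so the frequencies may be needed to high precision; no numerical test is reported here. Whether a few measured modes can be used stably in these formulae, and how rotation modifies them, remain open questions.

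\end{document}
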